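# Which penalties stop explosion? First passage percolation on scale-free spatial random graphs with arbitrary kernel and penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first passage percolation on spatial random graphs with heavy-tailed vertex weights. The presence and the cost of an edge may depend in any symmetric way on the weights of its endpoints and on its length, subject to polynomial asymptotics. We show that a single min-plus recursion decides explosion for all such models, apart from one critical surface. On one side of the surface, costs between distant vertices are tight. On the other, they grow at least logarithmically. The same recursion decides whether a weight-dependent random connection model is robust and ultra-small. For penalties that increase with the weights, we also find the exponent of polynomial growth.

Unlike the known threshold for polynomial penalties, the general threshold depends on the geometry. For example, asynchronous push–pull spreading on geometric inhomogeneous random graphs, with contact rates inverse to the weights, explodes if $\tau<\max\{5/2,\,2+1/\alpha\}$ and does not explode if the reverse inequality holds.

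## 1. Introduction

Two features of social networks pull a spreading process in opposite directions. Hubs reach many others at once, while geometry keeps most contacts local. Scale-free percolation [7] and geometric inhomogeneous random graphs [4] have both features. When their degree exponent $\tau$ lies in $(2,3)$, ordinary first passage percolation on them typically *explodes*: it reaches infinitely many vertices in finite time [17].

Komjáthy, Lapinskas and Lengler [14] asked how much hubs must be slowed down to prevent this. They multiplied the i.i.d. cost $L$ of each edge by a polynomial $f$ in the weights of its endpoints. If $\mathbb P(L\le t)=t^{\beta+o(1)}$ near zero, explosion stops when $\beta\deg f$ passes $3-\tau$. For the product penalty, later work with Schaller [15, 16] found polylogarithmic, polynomial and linear growth beyond this point.

These results depend on the form of the penalty. For a polynomial, the best way to reach a larger hub is a single edge, and the threshold is the one a branching process predicts. Natural dynamics fall outside this class. In the push–pull protocol, an edge is used at a rate set by its *smaller* endpoint. The fastest route between two hubs then passes through smaller vertices, which are in turn linked by still smaller ones, and the branching prediction is wrong. This paper treats all symmetric penalties and all connection kernels at once.

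### 1.1 A simple example: penalising the smaller endpoint

In the infinite geometric inhomogeneous random graph (IGIRG), the vertices form a Poisson process on $\mathbb R^d$ and carry i.i.d. weights with $\mathbb P(W\ge w)=w^{-(\tau-1)}$. Vertices of weights $w_1,w_2$ at distance $\ell$ are adjacent with probability of order $(1\wedge w_1w_2/\ell^d)^\alpha$. Give such an edge the cost
$$L\cdot(w_1\wedge w_2)^\mu,$$
using independent copies of $L$.

Suppose each vertex contacts each neighbour at a rate inverse to its own weight. Then an edge is used at rate $1/w_1+1/w_2$. Up to a bounded factor in the penalty, this asynchronous push–pull process is the case $\mu=\beta=1$.

Let $T(x)$ be the least total cost of a path between the vertices of the infinite component nearest to $0$ and to $x$.

> **Theorem 1.1.** Let $\tau\in(2,3)$, $\alpha\in(1,\infty)$ and $\mu,\beta>0$, and put
> $$\tau_c=2+\max\Big\{\frac1\alpha,\ \frac1{1+\beta\mu}\Big\}.$$
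> The following hold as $|x|\to\infty$, the bounds on $T(x)$ with high probability.
>
> (i) If $\tau<\tau_c$, the model explodes and $T(x)$ is tight.
>
> (ii) If $\tau>\tau_c$, the model does not explode and $T(x)\ge\xi\log|x|$ for some $\xi>0$.
>
> (iii) If $\alpha(\tau-2)<\tau-1$ or $\beta\mu(\tau-2)<(3-\tau)(\tau-1)$, then $T(x)\le(\log|x|)^K$ for some $K$.
>
> (iv) If both inequalities in (iii) are strictly reversed, then $T(x)=|x|^{(\eta\wedge1)+o(1)}$, where
> $$\eta=d\cdot\min\Big\{\frac{\mu\,(\alpha(\tau-2)-(\tau-1))}{(\tau-1)(\alpha-\tau+1)},\ \frac{\mu(\tau-2)}{\tau-1}-\frac{3-\tau}{\beta}\Big\}.$$

Thus no choice of $\mu$ stops explosion when $\tau<2+1/\alpha$. For polynomial penalties with $\alpha>1$, the threshold does not involve $\alpha$ at all.

### 1.2 Extensions

Theorem 1.1 is one instance of two general results. We describe a model by the exponent $\varphi$ with which the probability of a cheap edge decays, as a function of the two weights and the distance.

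Theorem 3.4 attaches a number $\Lambda(\varphi)$ to this exponent. The model explodes if $\Lambda>0$ and does not if $\Lambda<0$. Both signs have certificates: a finite pattern of vertices in the first case, and a supersolution of a recursion in the second. Corollary 3.5 applies this to robustness and graph distances. Theorem 3.8 treats growth in the absence of explosion.

We do not treat the surface $\Lambda=0$, asymmetric penalties, lattice vertex sets or the threshold kernel $\alpha=\infty$. We also do not determine the power of the logarithm in the polylogarithmic phase.

### 1.3 Comparison to earlier work

Earlier results concern particular families. Besides [14, 15, 16], these include product penalties with a power of the edge length [1] and first passage percolation on the complete graph [5, 6]. Without costs, Gracar, Lüchtrath and Mörters [10] found the robustness threshold for several standard kernels, and Gracar, Grauer and Mörters [9] found the boundary of their ultra-small regime. Both papers show that geometry can move a mean-field threshold.

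On non-spatial graphs with $\tau\in(2,3)$, push–pull spreading is always ultra-fast [8]. For the synchronous protocol on geometric inhomogeneous random graphs, Kaufmann et al. [13] proved doubly logarithmic spreading when $\tau<5/2$ or $\alpha<1/(\tau-2)$. They also located the boundary between polylogarithmic and polynomial spreading. Theorem 1.1 with $\mu=\beta=1$ gives the same curves for the asynchronous process. To our knowledge the general criterion is new, as are the sharpness of the first curve and the exponent $\eta$.

### 1.4 Proof techniques

Split a path between two hubs at its heaviest interior vertex, and repeat. As in [9, 10], the van den Berg–Kesten (BK) inequality turns this into a recursive upper bound on connection probabilities. We cap each probability at one and keep only the exponents. This gives our recursion.

The main point is that this upper bound is exact for as long as it matters. Stop the recursion the first time it predicts that a vertex has many connections to heavier vertices. Before that time, a typical connecting vertex serves at most one pair of hubs. Poisson thinning then shows that different pairs are linked *independently*, with the predicted probabilities (Lemma 4.3). The first such prediction is therefore correct, and it produces explosion.

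If no such prediction is ever made, a small rescaling of the limit of the recursion absorbs all constants, uniformly in the length of the path (Section 5).

Section 6 adapts the three-edge bridges of [15], the hierarchy of [3] and the renormalisation of [2, 16]. Section 7 solves the examples.

## 2. Notation

We write $a_+=a\vee0$, and $B(x,\ell)$ for the Euclidean ball. We measure distances by their log-volume
$$r(x)=d\log(|x|\vee1).$$
The letters $K$ and $\xi$ denote large and small positive constants, which may change from line to line. Events indexed by $N$ hold *with overwhelming probability* (wop) if they fail with probability $o(e^{-KN})$ for every $K$. We abbreviate "with high probability" to whp.

We use the Mecke formula and the marking theorem for Poisson processes [18]. A Poisson variable of mean $m$ lies in $[m/2,2m]$ except with probability at most $2e^{-m/8}$.

We use the BK inequality for Poisson graphs with independent edge marks [11, Theorem 2.1], in the following form. Add finitely many fixed vertices to the process. Let each of $E_1,\dots,E_k$ assert that a path of some prescribed kind exists. The probability that these events have witnesses sharing no edge and no Poisson vertex is at most $\prod_i\mathbb P(E_i)$.

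## 3. Formal definitions and statements of results

### 3.1 The model

**Definition 3.1.** Fix $d\ge1$ and $\lambda>0$. Let $\mathcal V$ be a Poisson process on $\mathbb R^d\times[0,\infty)$ of intensity $\lambda\,dx\,e^{-u}du$. We call $u$ the *height* of the vertex $X=(x,u)$. Given $\mathcal V$, each pair $X=(x,u)$, $Y=(y,v)$ independently receives a cost $C_{XY}\in[0,\infty]$, with
$$\mathbb P(C_{XY}\le t)=p_t(x-y,u,v)=p_t(y-x,v,u).$$
The pairs of finite cost are the edges, and $d_C$ is the resulting cost-distance.

Add a vertex $O$ at the origin with a standard exponential height. The model is *explosive* if, with positive probability, some $d_C$-ball around $O$ is infinite. Otherwise it is *conservative*.

Call a component $\mathcal C$ *invariant* if its joint law with the graph is translation invariant. Let $x^*$ be the vertex of $\mathcal C$ nearest to $x$, and put $T(x)=d_C(0^*,x^*)$. In IGIRG the infinite component is unique (see [14]), so it is the only possible choice.

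For $u,v,r\ge0$ we write $S=u+v+r$. When a displacement $x$ is given, $r$ stands for $r(x)$.

**Assumption 3.2.** There is a function $\varphi\colon[0,\infty)^3\to[0,\infty)$ that is Lipschitz, homogeneous of degree one, symmetric in $(u,v)$ and non-decreasing in $r$, and there is $\nu\ge1$, with the following property. For every $\varepsilon>0$ there is $K$ such that, for all $t>0$ and all $x,u,v$,
$$K^{-1}(t\wedge1)^\nu e^{-\varphi(u,v,r)-\varepsilon S}\le p_t(x,u,v)\le K\min\big\{(t\vee1)^\nu e^{-\varphi(u,v,r)+\varepsilon S},\ t^{1/\nu}\big\}.\tag{3.1}$$

We do not assume that larger weights make edges more likely or cheaper.

To see that IGIRG is covered, put $\kappa=\tau-1$ and $W=e^{u/\kappa}$. Let the cost of an edge $x$ be $L\cdot f(w_1,w_2,x)$, where $f$ is bounded away from zero and
$$\log f=G(\log w_1,\log w_2,r)+o(S)+O(1).$$
Here $G$ is any function with the properties listed for $\varphi$. For $c\ge0$ we get $\log p_{e^c}=-\Phi(u,v,r,c)+o(S+c)+O(1)$, where
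$$\Phi(u,v,r,c)=\alpha\Big(r-\frac{u+v}\kappa\Big)_++\beta\Big(G\Big(\frac u\kappa,\frac v\kappa,r\Big)-c\Big)_+.\tag{3.2}$$
Assumption 3.2 holds with $\varphi=\Phi(\cdot,\cdot,\cdot,0)$. Slowly varying factors in the weight distribution or the connection probability do not change $\Phi$.

### 3.2 The explosion criterion

Suppose vertices of heights $u,v$ at log-volume $r$ are linked with probability $e^{-\psi(u,v,r)}$. Consider a connecting vertex of height $z$ within log-volumes $r_1$ and $r_2$ of them. There are about $e^{r_1\wedge r_2-z}$ candidates. This suggests the following operator.

**Definition 3.3.** For $\psi\colon[0,\infty)^3\to[0,\infty)$ symmetric in $(u,v)$, put
$$\psi^*(u,v,r)=\inf_{\substack{0\le z\le u\wedge v\\ r_1,r_2\ge0,\ r_1\vee r_2\ge r}}\big\{z-r_1\wedge r_2+\psi(u,z,r_1)+\psi(z,v,r_2)\big\},\qquad\mathcal T\psi=\psi\wedge(\psi^*)_+.$$

- The function $\psi$ has a *surplus* if $\psi(u,v,r)<r-v$ for some $u\le v$ and some $r$.
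- It is *supercritical* if $\mathcal T^n\psi$ has a surplus for some $n\ge0$.
- It is a *barrier* if $\mathcal T\psi=\psi$ and it has no surplus.

The *index* of $\varphi$ is
$$\Lambda(\varphi)=\sup\{\varepsilon\in\mathbb R:\ \varphi_\varepsilon:=(\varphi+\varepsilon S)_+\text{ is supercritical}\}.$$

A surplus says that a vertex is expected to be linked to many vertices that are at least as high.

**Theorem 3.4.** Suppose Assumption 3.2 holds.

(i) If $\Lambda(\varphi)>0$, the model is explosive. Moreover, there are an invariant component $\mathcal C$ and a stationary family of finite random variables $(\mathcal Y_X)_{X\in\mathcal C}$ with $d_C(X,X')\le\mathcal Y_X+\mathcal Y_{X'}$. In particular, $T(x)$ is tight.

(ii) If $\Lambda(\varphi)<0$, the model is conservative. Moreover, there is $\xi>0$ such that, almost surely, every vertex $X$ satisfies $d_C(X,Y)\ge\xi\log|y|$ for all but finitely many vertices $Y=(y,v)$.

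By definition, $\Lambda(\varphi+\delta S)=\Lambda(\varphi)-\delta$ for $\delta\ge0$. So each ray $\{\varphi+\delta S:\delta\ge0\}$ contains at most one undecided exponent.

**Corollary 3.5.** Join the vertices of $\mathcal V$ independently with probabilities $\exp(-\varphi+o(S)+O(1))$, where $\varphi$ is as in Assumption 3.2.

(i) If $\Lambda(\varphi)>0$, the graph has an infinite component after bond percolation with any positive parameter. In an invariant component, the graph distance from $0^*$ to $x^*$ is whp $O(\log\log|x|)$.

(ii) If $\Lambda(\varphi)<0$, the bond percolation threshold is positive. Graph distances from any vertex grow at least logarithmically in the Euclidean distance.

We solve the recursion for two families. The first uses the interpolating kernels of [12].

**Theorem 3.6.** Let $\tau>2$ and $\alpha\in(1,\infty)$.

(i) In IGIRG, replace $w_1w_2$ by $(w_1\vee w_2)(w_1\wedge w_2)^\sigma$ and use the penalty $(w_1\wedge w_2)^\mu$, where $\sigma,\mu\ge0$. Then $\Lambda>0$ if
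$$\tau<2+\max\Big\{\frac1\alpha,\ \frac\sigma{1+\beta\mu},\ \sigma-\beta\mu\Big\},$$
and $\Lambda<0$ if the reverse strict inequality holds.

(ii) In IGIRG with a symmetric polynomial penalty $f$, we have $\Lambda>0$ if $\beta\deg f<3-\tau$, and $\Lambda<0$ if $\beta\deg f>3-\tau$.

Part (ii) is the threshold of [14]. Part (i) with $\sigma=\mu=0$ is the threshold of [9, 10] for the soft Boolean model.

### 3.3 Growth beyond explosion

Here we also need the probabilities of expensive edges.

**Assumption 3.7.** For $c\ge0$ we have $\log p_{e^c}=-\Phi(u,v,r,c)+o(S+c)+O(1)$, uniformly. The function $\Phi\ge0$ is Lipschitz, homogeneous of degree one, symmetric in $(u,v)$, non-decreasing in $r$ and non-increasing in $c$. Furthermore,
$$\Phi(u,0,(r-v)_+,c)\le\Phi(u,v,r,c)\quad\text{for all }u,v,r,c,\tag{3.3}$$
$$\Phi(u,u,r,c)<r-u\quad\text{for some }u,r,c.\tag{3.4}$$

Condition (3.3) says that most of the cheap edges at a vertex lead to low vertices. Condition (3.4) says that hubs are well connected if cost is no concern. Both hold for (3.2) whenever $\tau\in(2,3)$ and $G$ is non-decreasing in each argument.

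Define
$$m(u,c)=\max_{0\le r\le1}\{r-\Phi(u,0,r,c)\},\qquad E(u,c)=1-u+(0\wedge m(u,c)),$$
$$\mathcal B(c)=\sup_{u,v\ge0}\min\big\{E(u,c),\ E(v,c),\ E(u,c)+E(v,c)-\Phi(u,v,1,c)\big\}.$$
In a box of volume $e^N$, about $e^{NE(u,c)}$ vertices of height $Nu$ have an edge of cost at most $e^{cN}$. The number $\mathcal B(c)$ tests whether two such vertices are joined by an equally cheap edge across the box. It is non-decreasing in $c$.

**Theorem 3.8.** Under Assumptions 3.2 and 3.7, there is an invariant component for which the following hold whp as $|x|\to\infty$.

(i) $T(x)\le|x|(\log|x|)^K$. If $\mathcal B(c)>0$, then also $T(x)\le|x|^{dc}(\log|x|)^K$.

(ii) If $\mathcal B(c)<0$ and $c\le1/d$, then $T(x)\ge|x|^{dc-\varepsilon}$ for every fixed $\varepsilon>0$.

So growth is at most polylogarithmic if $\mathcal B(0)>0$. If $\mathcal B$ changes sign strictly at $c_*$, then $T(x)=|x|^{(dc_*\wedge1)+o(1)}$.

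## 4. Explosive paths

We begin with the basic properties of the recursion.

**Lemma 4.1.** Let $\psi_0\ge0$ be symmetric in $(u,v)$, with Lipschitz constant $A$ for the $\ell^1$ norm. Put $\psi_k=\mathcal T^k\psi_0$ and $\psi_\infty=\inf_k\psi_k$.

(a) For $k\le\infty$ and $h_1,h_2,h_3\ge0$,
$$\psi_k(u+h_1,v+h_2,r+h_3)\le\psi_k(u,v,r)+A(h_1+h_2+h_3).$$

(b) The function $\psi_0$ is not supercritical if and only if some barrier lies below it. In that case $\psi_\infty$ is such a barrier.

(c) $\Lambda(\varphi)>0$ if and only if $\varphi$ is supercritical.

*Proof.* For (a), use induction on $k$. In the infimum defining $\psi_k^*$, keep $z$ and raise the larger of $r_1,r_2$ by $h_3$. Each of $h_1,h_2,h_3$ then enters exactly one of the two $\psi_k$ terms.

For (b), the operator $\mathcal T$ is monotone, so a barrier below $\psi_0$ lies below every $\psi_k$. Conversely, let $k\to\infty$ in $\psi_{k+1}\le(\psi_k^*)_+$, with $z,r_1,r_2$ fixed in the infimum. This gives $\mathcal T\psi_\infty=\psi_\infty$. If no $\psi_k$ has a surplus, neither does $\psi_\infty$.

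For (c), a surplus of $\mathcal T^n\varphi$ is witnessed by finitely many values of $\varphi$, so it persists for $\varphi_\varepsilon$ with small $\varepsilon>0$. The converse follows from monotonicity. ∎

The next lemma is standard.

**Lemma 4.2.** Fix $K,\xi>0$. Consider a bipartite graph whose sides have at most $e^{KN}$ vertices each, and whose edges are present independently with probability $p$. Let $n$ be the size of the smaller side, and suppose $pn\ge e^{2\xi N}$. For large $N$, the diameter is bounded in terms of $K/\xi$, except with probability $\exp(-e^{\xi N})$.

*Proof.* Put $b=e^{\xi N}$. The probability that some set of $s\ge1$ vertices on one side has at most $(bs)\wedge(2n/3)$ neighbours is at most
$$\sum_{s\ge1}2(e^{KN}+1)^{s+bs}e^{-psn/3}\le e^{-b}.$$
Outside this event, every vertex reaches more than $2n/3$ vertices of the smaller side in a bounded number of steps. Any two such sets intersect. ∎

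For the rest of this section, let $\varphi$ be supercritical and put $\psi_k=\mathcal T^k\varphi$. Let $n$ be **minimal** such that $\psi_n$ has a surplus. Then
$$\psi_k(z,u,r)\ge(r-u)_+\qquad\text{for }k<n\text{ and }z\le u.\tag{4.1}$$

Let $N$ be large, and write $B_N(x,r)=B(x,e^{Nr/d})$. A vertex has *type* $u$ if its height lies in $[Nu,Nu+1]$. A set of such vertices is *$u$-sparse* if every ball $B_N(x,u)$ contains at most $N^2$ of them. The Poisson vertices of type $u$ in a ball of radius $e^{O(N)}$ are wop $u$-sparse. This follows from a union bound over cubes of volume $e^{Nu}$, each of which contains $O(1)$ such vertices in expectation.

**Lemma 4.3 (Independent links).** Fix $k\le n$, $u,v,r\ge0$, $\gamma>\psi_k(u,v,r)$ and $K_0,\lambda_0>0$. There is $\xi>0$ with the following property.

Let $\mathcal X$ and $\mathcal X'$ be disjoint deterministic sets of vertices in $B_N(0,K_0)$, which are $u$-sparse and $v$-sparse respectively. Let $\Pi$ be a Poisson process of intensity $\lambda_0\,dx\,e^{-z}dz$, and sample all costs. Let $\Gamma$ be the random bipartite graph on $(\mathcal X,\mathcal X')$ in which each pair at distance at most $e^{Nr/d}$ is an edge, independently, with probability $e^{-\gamma N}$.

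Then there is a coupling in which, wop and uniformly in $\mathcal X,\mathcal X'$, the endpoints of every edge of $\Gamma$ are joined by a path with interior in $\Pi$. This path has at most $2^k$ edges, each of cost at most $e^{-\xi N}$.

*Proof.* We use induction on $k$. For $k=0$, (3.1) shows that each relevant pair has cost at most $e^{-\xi N}$ with probability at least
$$\exp\big(-N(\varphi(u,v,r)+\nu\xi+o(1))\big).$$
This exceeds $e^{-\gamma N}$ if $\xi$ is small.

Suppose the lemma holds for some $k<n$, and let $\gamma>\psi_{k+1}(u,v,r)$. In particular $\gamma>0$. If $\gamma>\psi_k(u,v,r)$ we are done. Otherwise there are $z\le u\wedge v$ and $r_1,r_2$ with $r_1\vee r_2\ge r$, and numbers $\gamma_1>\psi_k(u,z,r_1)$ and $\gamma_2>\psi_k(z,v,r_2)$, such that
$$\gamma>z-r_1\wedge r_2+\gamma_1+\gamma_2.\tag{4.2}$$

Split $\Pi$ into independent processes $\Pi_0,\Pi_1,\Pi_2$ of equal intensity. Let $\mathcal Z$ consist of the points of $\Pi_0$ of type $z$ in $B_N(0,K_0+r_1+r_2+1)$. It is wop $z$-sparse.

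Given a sparse $\mathcal Z$, apply the induction hypothesis to $(\mathcal X,\mathcal Z)$ with $\Pi_1$, and to $(\mathcal Z,\mathcal X')$ with $\Pi_2$. The two applications concern disjoint families of costs. We obtain conditionally independent graphs $\Gamma_1$ and $\Gamma_2$, with parameters $(r_1,\gamma_1)$ and $(r_2,\gamma_2)$. If $\mathcal Z$ is not sparse, sample these graphs independently of the costs. In this way $\mathcal Z$ is a Poisson process whose points are independently marked by their neighbourhoods in $\Gamma_1$ and $\Gamma_2$.

By sparsity, the expected $\Gamma_1$-degree of a point of $\mathcal Z$ is at most
$$KN^2e^{N(r_1-u)_+}e^{-\gamma_1N}.$$
This is $o(1)$ by (4.1), and the same holds for $\Gamma_2$. This is where the minimality of $n$ is used.

Fix $X=(x,\cdot)\in\mathcal X$ and $X'=(x',\cdot)\in\mathcal X'$ with $|x-x'|\le e^{Nr/d}$. A point of $\mathcal Z$ in $B_N(x,r_1)\cap B_N(x',r_2)$ has neighbourhoods *exactly* $\{X\}$ and $\{X'\}$ with probability at least $\frac12e^{-(\gamma_1+\gamma_2)N}$. The larger of the two balls contains the centre of the smaller. So their intersection has volume at least $K^{-1}e^{N(r_1\wedge r_2)}$.

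By the marking theorem, the numbers of such points for different pairs $(X,X')$ are independent Poisson variables. Their means are at least
$$K^{-1}\exp\big(N(r_1\wedge r_2-z-\gamma_1-\gamma_2)\big).$$
By (4.2) and $\gamma>0$, each is non-zero with probability at least $e^{-\gamma N}$. Thinning gives $\Gamma$, and concatenating the two paths through the connecting point gives the required path. ∎

*Proof of Theorem 3.4(i).* By Lemma 4.1(a), we may raise the heights in a surplus slightly. This gives $0<u<v$, $r$ and $\gamma$ with
$$\psi_n(u,v,r)<\gamma<r-v.$$
Colour the vertices red or blue by fair coins. Put $N_j=(v/u)^j$, and say that a red vertex has *level* $j$ if its height lies in $[N_ju,N_ju+1]$. At scale $N=N_j$, the red vertices of types $u$ and $v$ are those of levels $j$ and $j+1$. Let $D_j(y)$ be the ball around $y$ of diameter $e^{N_jr/d}$.

Wop, the vertices of levels $j$ and $j+1$ in $D_j(y)$ form sparse sets, with sizes of order $e^{N_j(r-u)}$ and $e^{N_j(r-v)}$. Apply Lemma 4.3 to them, with the blue vertices as $\Pi$. Since $\gamma<r-v$, Lemma 4.2 applies to the resulting graph $\Gamma$. So wop:

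($\ast$) $D_j(y)$ contains vertices of levels $j$ and $j+1$, and any two of these vertices are joined by a path of at most $K$ edges, each of cost at most $e^{-\xi N_j}$.

For fixed $y$, the Borel–Cantelli lemma shows that ($\ast$) holds for all large $j$. Let $Z_j(y)$ be the vertex of level $j+1$ nearest to $y$. For large $j$ it lies in $D_j(y)\subset D_{j+1}(y)$, so
$$d_C(Z_j(y),Z_{j+1}(y))\le Ke^{-\xi N_{j+1}}.$$
These bounds are summable, so infinitely many vertices lie within finite cost of each other. Since $p_1>0$, the vertex $O$ is adjacent to one of them with positive probability. Hence the model is explosive.

For fixed $y'$ we have $D_j(y')\subset D_{j+1}(y)$ for large $j$. So ($\ast$) gives $d_C(Z_j(y),Z_j(y'))\to0$. Therefore neither the component $\mathcal C$ that eventually contains $Z_j(y)$, nor the limit
$$\mathcal Y_X=\lim_{j\to\infty}d_C(X,Z_j(y)),\qquad X\in\mathcal C,$$
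depends on $y$. Both are thus stationary, and the triangle inequality gives the claimed bound. ∎

## 5. Barriers and conservativeness

Suppose $\Lambda(\varphi)<0$. By Lemma 4.1 there are $\varepsilon>0$ and a barrier $\psi\le(\varphi-\varepsilon S)_+$ that satisfies Lemma 4.1(a). For small $\delta>0$, define
$$\tilde\psi(u,v,r)=\psi\big((1-\delta)u,(1-\delta)v,(1+\delta)r\big).$$
This rescaling makes the barrier inequalities strict. We record three consequences.

First, since $\varphi$ is Lipschitz, for small $\delta$ we have
$$\tilde\psi\le(\varphi-\varepsilon S/2)_+.\tag{5.1}$$
Second, since $\psi$ has no surplus,
$$\tilde\psi(u,v,r)\ge(1+\delta)r-(1-\delta)(u\vee v).\tag{5.2}$$
Third, suppose $\tilde\psi(u,v,r)>0$, $z\le u\wedge v$ and $r_1\vee r_2\ge r-d\log2$. Then
$$\tilde\psi(u,z,r_1)+\tilde\psi(z,v,r_2)\ge\tilde\psi(u,v,r)-(1-\delta)z+(1+\delta)(r_1\wedge r_2)-K_1.\tag{5.3}$$
To see this, raise the larger of $r_1,r_2$ by $d\log2$ using Lemma 4.1(a), and apply $\psi\le(\psi^*)_+$.

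Form a graph $H_s$ by keeping each edge $e$ independently with probability $e^{-sC_e}$. Its connection probabilities are $q_s=\int_0^\infty e^{-t}p_{t/s}\,dt$. For $s\ge1$, (3.1) gives
$$q_s\le K\min\{e^{-\varphi+\varepsilon S/4},\ s^{-1/\nu}\}.$$
Use the first bound when $S$ is large and $\tilde\psi>0$, and the second otherwise. With (5.1), this shows that for every $\theta'>0$ we can choose $s$ such that
$$q_s\le\theta'e^{-\tilde\psi}\quad\text{everywhere}.\tag{5.4}$$

For added vertices $X=(x,u)$ and $Y=(y,v)$, let $Q(X,Y)$ be the probability that $H_s$ joins them by a path whose interior vertices have heights at most $u\wedge v$. Put $\gamma=\delta/3$ and $I=\int_{\mathbb R^d}e^{-(1+\delta)r(x)}dx<\infty$.

**Lemma 5.1.** For every small $\theta>0$ there is $s$ such that, for all $X$ and $Y$,
$$Q(X,Y)\le\theta\exp\big(\gamma(u\wedge v)-\tilde\psi(u,v,r(x-y))\big).$$

*Proof.* Write $\tilde\psi$ for $\tilde\psi(u,v,r(x-y))$. Let $Q_k$ be defined like $Q$, for paths of at most $k$ edges. We bound $Q_k$ by induction. The case $k=1$ is (5.4) with $\theta'\le\theta$.

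Suppose first that $\tilde\psi>0$. A path with more than one edge has a highest interior vertex $Z=(x',z)$, which splits it into two shorter paths of the same kind. The Mecke formula and the BK inequality give
$$Q_{k+1}(X,Y)\le\theta'e^{-\tilde\psi}+\lambda\int_0^{u\wedge v}e^{-z}\int_{\mathbb R^d}Q_k(X,Z)\,Q_k(Z,Y)\,dx'\,dz.$$
By the triangle inequality, (5.3) applies with $r_1=r(x-x')$ and $r_2=r(x'-y)$. So the last term is at most
$$\lambda\theta^2e^{K_1-\tilde\psi}\int_0^\infty e^{-z+2\gamma z+(1-\delta)z}\,dz\int_{\mathbb R^d}e^{-(1+\delta)(r_1\wedge r_2)}\,dx'\le\frac{2\lambda Ie^{K_1}}\gamma\,\theta^2e^{-\tilde\psi}.$$
The bound follows if $\theta$ is small and $\theta'\le\theta/2$.

Now suppose $\tilde\psi=0$, and put $M=\gamma^{-1}\log(1/\theta)$. If $u\wedge v\ge M$, the claimed bound is at least one. Otherwise we may assume $v=u\wedge v<M$. Then $Y$ must be adjacent to $X$ or to a Poisson vertex of height at most $v$. By (5.2) and (5.4), this has probability at most $\theta'(1+\lambda Ie^M)$. This is at most $\theta$ if $\theta'$ is small enough. ∎

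**Proposition 5.2.** For large $s$ and all $R\ge1$, the component of $O$ in $H_s$ leaves $B(0,R)$ with probability at most $6R^{-\gamma^2/2}$.

*Proof.* Put $g(x,v)=\lambda\theta e^{-2\gamma v-(1+\delta)r(x)}$. Choose $\theta$ so small that
$$\iint g(x,v)\,e^{\gamma v}(1+|x|)^\gamma\,dx\,dv\le\tfrac12.\tag{5.5}$$
Lemma 5.1 and (5.2) give, for $X=(x,u)$ and $Y=(y,v)$,
$$\lambda e^{-v}Q(X,Y)\le e^{(u-v)_+}\,g(y-x,v).\tag{5.6}$$

Follow a path from $O$, and mark each vertex that is higher than all earlier ones. Consecutive marked vertices are joined by disjoint paths of the kind counted by $Q$. If the path reaches a height above $h$, then so does a marked vertex. Sum over the marked vertices using Mecke, BK, (5.6) and (5.5). The component of $O$ contains a height above $h$ with probability at most
$$e^{-h}+e^{-\gamma h}\sum_{i\ge1}2^{-i}\le2e^{-\gamma h}.$$

Next consider a path from $O$ to a vertex outside $B(0,R)$, with all heights at most $h$. Mark the successive height records from each end, up to the highest vertex. Read from $O$, the marked heights first increase and then decrease. So the factors $e^{(u-v)_+}$ in (5.6) multiply to at most $e^h$. If $x_1,x_2,\dots$ are the displacements between marked vertices, then $\prod_i(1+|x_i|)^\gamma\ge R^\gamma$. Hence such a path exists with probability at most
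$$e^hR^{-\gamma}\sum_{i,j\ge0}2^{-i-j}=4e^hR^{-\gamma}.$$
Take $h=(\gamma/2)\log R$. ∎

*Proof of Theorem 3.4(ii).* Given the costs, a path of cost less than $t$ survives in $H_s$ with probability at least $e^{-st}$. Therefore
$$\mathbb P\big(O\text{ reaches the outside of }B(0,R)\text{ at cost less than }t\big)\le6e^{st}R^{-\gamma^2/2}.$$
Take $t=(\gamma^2/4s)\log R$, and apply the Borel–Cantelli lemma along powers of two. Bounded regions contain finitely many vertices, so the claim holds for $O$. The Mecke formula extends it to every vertex. ∎

*Proof of Corollary 3.5.* Give the edges independent costs that are uniform on $[0,1]$. Then Assumption 3.2 holds, also after bond percolation.

If $\Lambda>0$, Theorem 3.4(i) gives an infinite component after percolation. For the distance bound, use ($\ast$) around $0$ and around $x$. Each level takes at most $K$ edges, and $D_j(x)\subset D_{j+1}(0)$ for some $j=O(\log\log|x|)$. The first level from which ($\ast$) always holds around $x$, and the graph distance from $x^*$ to that level, have laws that do not depend on $x$.

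If $\Lambda<0$, then $H_s$ is bond percolation with a positive parameter, and its components are finite by Proposition 5.2. Graph distance is at least $d_C$, so Theorem 3.4(ii) completes the proof. ∎

## 6. Growth beyond explosion

### 6.1 Upper bounds

*Proof of Theorem 3.8(i).* Put $N=d\log|x|$.

**Step 1) Local connections.** By (3.4) and continuity, there are $0<u_0<v_0$, $r_0$ and $c_0$ with $\Phi(u_0,v_0,r_0,c_0)<r_0-v_0$. Define $N_j$, levels and balls $D_j(y)$ as in Section 4, using these parameters and no colouring.

Apply Lemma 4.2 to the edges of cost at most $e^{c_0N_j}$ between levels $j$ and $j+1$. Except with probability $\exp(-e^{\xi N_j})$, the following holds: the vertices of these two levels in $D_j(y)$ are pairwise within cost $Ke^{c_0N_j}$, and both levels occur in the concentric ball of half the radius. As in Section 4, this defines an invariant component.

Let $j$ be minimal with $N_j\ge A\log N$, where $A$ is a large constant. Call the vertices of level $j$ *light*. Their height is $O(\log N)$. Whp the event above holds for all $y\in\mathbb Z^d\cap B(0,3|x|)$. Stepping through neighbouring lattice points, we obtain
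$$d_C(Y,Y')\le N^K(1+|y-y'|)\quad\text{for all light }Y,Y'\text{ in }B(0,2|x|).\tag{6.1}$$
Each lattice point in this ball is within distance $N^K$ of a light vertex. By climbing the levels, whp both $0^*$ and $x^*$ reach a light vertex within distance $N^K$, at cost at most $N^K$. This proves the first bound.

**Step 2) Bridges.** Suppose $\mathcal B(c)>0$. By continuity there are $u,v>0$, $0<r_u,r_v<\gamma<1$ and $\delta>0$ such that the numbers
$$E_u=\gamma-u+0\wedge\big(r_u-\Phi(u,0,r_u,c)\big),\qquad E_v=\gamma-v+0\wedge\big(r_v-\Phi(v,0,r_v,c)\big)$$
and $E_u+E_v-\Phi(u,v,1,c)$ all exceed $10\delta$.

Let $y,y'\in\mathbb Z^d\cap B(0,2|x|)$ satisfy $M:=d\log|y-y'|\ge A'\log N$, where $A'$ is a large constant. The light height is then as small a fraction of $M$ as we wish. Each of the following three statements fails with probability at most $\exp(-e^{\xi M})\le e^{-N^2}$.

First, every ball of radius $e^{Mr_u/d}$ centred in $B(y,e^{\gamma M/d})$ contains at least $e^{M(r_u-\delta)}$ light vertices. The same holds around $y'$ with $r_v$.

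Second, call a vertex in $B(y,e^{\gamma M/d})$ with height in $[Mu,Mu+1]$ *accessible* if it has an edge of cost at most $e^{cM}$ to a light vertex within distance $e^{Mr_u/d}$. Given the light vertices, the number of accessible vertices is Poisson, with mean at least $e^{M(E_u-2\delta)}$. So there are at least $e^{M(E_u-3\delta)}$ of them. Likewise there are at least $e^{M(E_v-3\delta)}$ accessible vertices around $y'$.

Third, these two sets lie in disjoint balls, and the costs between them have not been exposed. The expected number of edges of cost at most $e^{cM}$ between them is at least $e^{\delta M}$, so there is such an edge.

By a union bound, whp every such pair $y,y'$ has a *bridge*. This is a path of cost at most $3e^{cM}$ between light vertices within distance $2e^{\gamma M/d}$ of $y$ and of $y'$.

**Step 3) The hierarchy.** Start with the gap between $0$ and the lattice point nearest to $x$. Replace each gap with $M\ge A'\log N$ by a bridge and two new gaps, rounding the ends of the bridge to lattice points. Each replacement multiplies $M$ by at most $(1+\gamma)/2$.

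The procedure stops after $O(\log N)$ rounds and stays within $B(0,2|x|)$. It produces at most $N^K$ bridges, each of cost at most $K|x|^{dc}$. It leaves at most $N^K$ gaps, each of which costs at most $N^K$ by (6.1). ∎

### 6.2 Lower bounds

Fix $c\le1/d$ with $\mathcal B(c)<0$, and let $\delta>0$ be small. Call an edge *$\ell$-cheap* if it has cost at most $\ell^{dc}$ and length at most $20\ell^{1+\delta}$.

Let $\mathrm{Br}(\ell)$ be the event that some edge $XY$ with both ends in $B(0,20\ell^{1+\delta})$ has length at least $\ell$, has cost at most $\ell^{dc}$, and satisfies the following condition. Each of $X$ and $Y$ either has height at most $\sqrt{\log\ell}$ or has a further $\ell$-cheap edge, and these further edges lead to distinct vertices.

**Lemma 6.1.** There is $\zeta\in(0,1]$ such that, for all small $\delta$, we have $\mathbb P(\mathrm{Br}(\ell))\le\ell^{-\zeta}$ for large $\ell$.

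*Proof.* Put $N=d\log\ell$. Except with probability $K\ell^{-d(1-\delta)}$, all heights in $B(0,40\ell^{1+\delta})$ are at most $2N$. We consider only such heights.

Consider a vertex of height $Nu$, and split its possible neighbours by height and by dyadic distance. By (3.3), its expected number of $\ell$-cheap edges is at most $\exp(N(m(u,c)+K\delta+o(1)))$. For heights at most $\sqrt{\log\ell}+1$ we have $m(u,c)\ge-o(1)$, so waiving the further edge there costs only a factor $e^{o(N)}$.

Fix unit intervals for the heights of $X$ and $Y$, at $Nu$ and $Nv$. We can bound the probability of the event by the expected number of possible $X$, of possible $Y$, or of possible pairs. By the Mecke formula these expectations have exponents at most
$$E(u,c),\qquad E(v,c),\qquad E(u,c)+E(v,c)-\Phi(u,v,1,c),$$
up to $K\delta+o(1)$. Here we count the further edge at an endpoint only when its value of $m$ is negative. The smallest of the three exponents is at most $\mathcal B(c)<0$. Summing over the $O(N^2)$ pairs of intervals proves the lemma. ∎

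*Proof of Theorem 3.8(ii).* Let $\pi(\ell,t)$ be the probability that some path of cost at most $t$ starts in $B(0,\ell)$, uses only edges of length at most $\ell$, and reaches distance $10\ell$ from its start. We stop such a path when it first does so, and it then lies in $B(0,12\ell)$.

**Step 1) A recursion.** Let $\ell=\ell_-^{1+\delta}$ be large and $t\le\ell_-^{dc}$. If $\mathrm{Br}(\ell_-)$ fails, every edge of such a path, except the first and the last, is shorter than $\ell_-$.

Remove those two edges. Cut the rest into pieces, each ending when it first reaches distance $10\ell_-$ from its start, and skip one edge between pieces. This gives at least $\ell/(2\ell_-)$ vertex-disjoint pieces. At least two of them have cost at most $4t\ell_-/\ell$. Cover $B(0,12\ell)$ by balls of radius $\ell_-$ and apply the BK inequality:
$$\pi(\ell,t)\le\ell_-^{-\zeta}+K\ell_-^{2d\delta}\,\pi(\ell_-,4t\ell_-/\ell)^2.\tag{6.2}$$

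Assume $\delta<\zeta/(5d)$. Put $c'=dc/(1+\delta)\le1$ and $D=1+\nu(2d+1)$, and define
$$\ell_k=\ell_0^{(1+\delta)^k},\qquad t_k=4^{-k}\ell_0^{-D}\ell_k^{c'}.$$
Then $t_k\le\ell_{k-1}^{dc}$ and $4t_k\ell_{k-1}/\ell_k\le t_{k-1}$. Considering only the first edge of the path, (3.1) gives
$$\pi(\ell_0,t_0)\le K\ell_0^{2d}t_0^{1/\nu}\le K/\ell_0.$$
For large $\ell_0$, induction using (6.2) now gives $\pi(\ell_k,t_k)\le\ell_k^{-\zeta/2}$ for all $k$.

**Step 2) Long edges.** Fix a large integer $J$, and choose $\ell_0$ so that $\ell_J^{1+\delta}=|x|$. Whp $0^*$ and $x^*$ have heights at most $\sqrt{\log\ell_J}$ and lie within distance $\ell_J$ of $0$ and $x$. By Lemma 6.1, whp $\mathrm{Br}(2^i\ell_J)$ fails for all $i\ge0$.

Suppose these events hold and some path from $0^*$ to $x^*$ has cost at most $t_J$. Call one of its edges *long* if its length $\ell$ is at least $\ell_J$ and it has an endpoint in $B(0,\ell^{1+\delta})$.

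If there is a long edge, take the longest. The adjacent edges of the path are at most twice as long, since otherwise they would be long as well. So this edge realises $\mathrm{Br}(2^i\ell_J)$ for some $i$, a contradiction.

Hence every edge of the path with an endpoint in $B(0,|x|)$ is shorter than $\ell_J$. An initial segment of the path then realises the event defining $\pi(\ell_J,t_J)$, whose probability tends to zero. So whp $T(x)\ge t_J$. Finally, $t_J\ge|x|^{dc-\varepsilon}$ for large $|x|$, if we take $\delta$ small and then $J$ large. ∎

## 7. Solving the recursion

In this section we write functions in terms of log-weights instead of heights. A vertex of log-weight $a$ has height $\kappa a$, where $\kappa=\tau-1$. We order the two log-weights as $a\ge b$. A connecting vertex of log-weight $z$ contributes $\kappa z$ to $\psi^*$, and a surplus means $\psi(a,b,r)<r-\kappa a$.

**Lemma 7.1.** Let $s\ge1$, $p\ge0$, $q\ge p/s$ and $p+q\le\kappa s$. Then $\psi=(sr-pa-qb)_+$ is a barrier. If $sr-pa-qb<\varphi(a,b,r)$ for all non-zero triples, then $\Lambda(\varphi)<0$.

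*Proof.* Since $s\ge1$, we have
$$\psi(a,b,r)\ge r-(pa+qb)/s.\tag{7.1}$$
The right-hand side is at least $r-\kappa a$, so there is no surplus.

Consider a connecting vertex with $z\le b$. Let $a_1$ be the log-weight of the endpoint with the smaller $r_i$, and $a_2$ that of the other endpoint. Apply (7.1) to the first link and the definition of $\psi$ to the second. The expression in $\psi^*$ is at least
$$\kappa z-\frac{pa_1+qz}s+sr-pa_2-qz\ \ge\ (sr-pa-qb)+\Big(q-\frac ps\Big)b+\Big(\kappa-q-\frac qs\Big)z.$$
The sum of the last two terms is linear in $z$, and is non-negative at $z=0$ and at $z=b$. Hence $\mathcal T\psi=\psi$.

For the last claim, homogeneity and compactness give $\psi\le(\varphi-\varepsilon S)_+$ for some $\varepsilon>0$. Now apply Lemma 4.1(b). ∎

*Proof of Theorem 3.6(i).* With $g=\beta\mu$, the exponent is
$$\varphi(a,b,r)=\alpha(r-a-\sigma b)_++gb.$$
Put $\vartheta=\max\{1/\alpha,\ \sigma/(1+g),\ \sigma-g\}$.

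**The conservative case.** Suppose $\kappa-1>\vartheta$. Let $s$ be the point of $[1,\alpha]$ nearest to $(1+g)/\sigma$, with $s=\alpha$ if $\sigma=0$. Then $\max\{1/s,\sigma-g/s\}=\vartheta$. Decreasing $s$ slightly if necessary, we obtain $s\in[1,\alpha)$ with
$$s+\max\{1,s\sigma-g\}<\kappa s.$$
Take $q$ slightly above $\max\{1,s\sigma-g\}$, and then $p$ slightly above $s$. The hypotheses of Lemma 7.1 on $s,p,q$ hold.

The difference $\varphi-(sr-pa-qb)$ is smallest at $r=a+\sigma b$. There it equals $(p-s)a+(q+g-s\sigma)b$, which is positive if $a>0$. If $a=0$, the difference is $(\alpha-s)r$. So $\Lambda<0$.

**The explosive case.** Suppose $\kappa-1<\vartheta$. There are three possibilities.

If $\kappa-1<\sigma-g$, then $\varphi$ has a surplus at $(1,1,1+\sigma)$.

If $\kappa-1<1/\alpha$, take $r\in(\kappa,1+1/\alpha)$. The choice $z=0$, $r_1=1$, $r_2=r$ gives $\varphi^*(1,1,r)\le-1+\alpha(r-1)<0$. So $\mathcal T\varphi$ has a surplus.

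Otherwise $\kappa-1<\sigma/(1+g)$, and we may assume $\sigma\le1+g$, since for larger $\sigma$ the first case applies. Thus $\kappa<2$. Suppose, for a contradiction, that there is a barrier $\psi\le\varphi$. Call $y\ge0$ *attained* if
$$\psi(a,b,a+yb)=0\qquad\text{for all }a\ge b\ge0.$$
The choice $z=0$, $r_1=a$, $r_2=b$ shows that $0$ is attained. Since there is no surplus, every attained $y$ satisfies $y\le\kappa-1<\sigma$.

Given an attained $y$, choose
$$z=\frac b{\kappa+g-y}\le b,\qquad r_1=a+\sigma z,\qquad r_2=b+yz\le r_1.$$
Then $\psi(a,z,r_1)\le gz$ and $\psi(b,z,r_2)=0$. Hence
$$\psi^*(a,b,r_1)\le\kappa z-r_2+gz=0.$$
So $\sigma/(\kappa+g-y)$ is attained too.

Iterating from $0$ gives an increasing sequence. Its limit $y\le\kappa-1$ satisfies $\sigma=y(\kappa+g-y)$. Since $\kappa<2$, the right-hand side is increasing on $[0,\kappa-1]$. Therefore $\sigma\le(\kappa-1)(1+g)$, a contradiction.

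In all three cases Lemma 4.1 gives $\Lambda>0$. ∎

*Proof of Theorem 3.6(ii).* Put $g=\beta\deg f$. If $g<2-\kappa$, then $\varphi$ has a surplus at $(1,1,2)$.

Suppose $g>2-\kappa$. The polynomial $f$ contains a monomial of top degree together with its mirror image, so
$$\varphi\ge\alpha(r-a-b)_++g(a+b)/2.$$
Apply Lemma 7.1 with $s=1$ and $p=q=\kappa/2$. ∎

*Proof of Theorem 1.1.* Parts (i) and (ii) follow from Theorem 3.4 and Theorem 3.6(i) with $\sigma=1$.

For the other parts, (3.2) becomes
$$\Phi=\alpha(r-a-b)_++\beta(\mu b-c)_+.$$
Here $m\ge0$, so $E=1-\kappa a$ at log-weight $a$. The sign of $\mathcal B(c)$ is therefore determined by
$$2-\kappa(a+b)-\alpha(1-a-b)_+-\beta(\mu b-c)_+,\qquad0\le b\le a\le1/\kappa.\tag{7.2}$$
If (7.2) is positive somewhere, then $\mathcal B(c)>0$ by continuity. If it is negative throughout, then $\mathcal B(c)<0$ by compactness.

Put $b_0=1-1/\kappa$, which is less than $1/\kappa$. For $a=1/\kappa$ and $b\le b_0$, (7.2) equals
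$$V(b,c)=1-\alpha b_0+(\alpha-\kappa)b-\beta(\mu b-c)_+.$$
The two conditions in (iii) say that $V(0,0)>0$ and $V(b_0,0)>0$ respectively. Either gives $\mathcal B(0)>0$, and (iii) follows from Theorem 3.8(i).

Under the conditions of (iv), we have $\alpha>1/b_0>\kappa$. For $b\le b_0$, (7.2) is then largest at $a=1/\kappa$. For $b\ge b_0$, it is at most $V(b_0,c)$. On $[0,b_0]$ the function $V(\cdot,c)$ is piecewise linear, and it increases up to $b=c/\mu$. So its maximum is at $(c/\mu)\wedge b_0$ or at $b_0$. This maximum is negative for $c<c_*$ and positive for $c>c_*$, where
$$c_*=\min\Big\{\mu\,\frac{\alpha b_0-1}{\alpha-\kappa},\ \mu b_0-\frac{2-\kappa}\beta\Big\}.$$
Since $dc_*=\eta$, Theorem 3.8 gives (iv). ∎
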